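# Faster decoding up to half the order bound: Hermitian codes below $n^{4/3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Bras-Amorós and O'Sullivan decode algebraic geometry (AG) codes up to half the order bound by majority voting, in $O(a(n+g)^2)$ operations. Here $n$ is the length, $g$ the genus and $a$ a positive pole order. We reach the same radius deterministically in $\tilde O(a^{\omega-1}(n+g))$ operations, where $\omega$ is an exponent of matrix multiplication. For plane curves with a tower of subcovers we reduce the cost further. In characteristic 2, every one-point Hermitian code can be decoded up to half its minimum distance in $O(n^{1.313})$ operations. In every fixed characteristic the exponent is below $4/3$. The best previous worst-case exponent was $(\omega+2)/3\approx1.457$, and that bound cannot go below $4/3$ even if $\omega=2$.

## 1. Introduction

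### 1.1 Setting

Let $K$ be a function field over a finite field $\mathbb F$, let $P_\infty$ be a rational place, and put $\delta=-v_{P_\infty}$. For a subspace $V\subset K$, let $\delta(V)$ be the set of degrees of its nonzero elements. If $\delta(V)$ is bounded below and $V'\subset V$, then $\dim V/V'=\#(\delta(V)\setminus\delta(V'))$. We are given:

- a subalgebra $R\subset K$ such that $S=\delta(R)$ is a numerical semigroup with $g$ gaps, and $x\in R$ with $\delta(x)=a>0$;
- an $R$-module $\bar R\subset K$ with $\delta(\bar R)$ bounded below;
- surjective linear maps $\mathrm{ev}:R\to\mathbb F^n$ and $\mathrm{ev}:\bar R\to\mathbb F^n$ with $\mathrm{ev}(Q\varphi)=\mathrm{ev}(Q)*\mathrm{ev}(\varphi)$, the componentwise product.

Let $J\subset\bar R$ be the kernel of $\mathrm{ev}$, and put $\Sigma=\delta(\bar R)\setminus\delta(J)$, a set of size $n$. For $s\in\delta(\bar R)$ choose $\varphi_s\in\bar R$ of degree $s$, with $\varphi_{s+a}=x\varphi_s$. For nonempty $\Gamma\subset\Sigma$, the code $C_\Gamma$ encodes a message $\mu=\sum_{s\in\Gamma}w_s\varphi_s$ as $\mathrm{ev}(\mu)$. Its *order bound* is

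$$d_\Gamma=\min_{s\in\Gamma}\nu(s),\qquad \nu(s)=\#\{\alpha\in S:\alpha+s\notin\delta(J)\}.$$

To *decode* is to recover $\mu$ from $v=\mathrm{ev}(\mu)+e$ whenever $2\,\mathrm{wt}(e)<d_\Gamma$.

The plane codes $C_u$ of [1] are the case $\bar R=R=\mathbb F[x,y]$, $\Gamma=\{s\in S:s\le u\}$, and $d_\Gamma$ is then the bound $d_u$ of [1]. The setting also contains the improved codes of [3]. It contains every code $C_{\mathcal L}(D,\mathcal G)$ with $P_\infty\notin\operatorname{supp}D$, as in [2]: take $R=\bigcup_i\mathcal L(iP_\infty)$ and $\bar R=\bigcup_i\mathcal L(\mathcal G+iP_\infty)$.

We count operations in $\mathbb F$ and on integers of logarithmic length. The notation $\tilde O$ hides logarithmic factors. We fix $\omega\in[2,3]$ such that $N\times N$ matrices can be multiplied in $O(N^\omega)$ operations; $\omega=2.372$ is allowed [12]. As in [1, 2, 7, 8], data depending only on the code are precomputed. We store $O(a(n+g))$ field elements.

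### 1.2 Previous results

*Half the order bound.* Majority voting is due to Feng and Rao and to Duursma [4]. Its syndrome form [5] and its interpolation form [1, 2, 3] cost $O(a(n+g)^2)$. For Hermitian codes this is $O(n^{7/3})$.

*Fast Guruswami–Sudan decoding.* Nielsen and Beelen [6] decode Hermitian codes in $\tilde O(n^{(\omega+2)/3})$ operations, for bounded multiplicity and list size. Beelen, Rosenkilde and Solomatov [7] and Beelen and Neiger [8] extend this to all AG codes, at cost $\tilde O(a^{\omega-1}(n+g))$. Their radius is based on the Goppa bound and carries a genus penalty. It exceeds half the distance for long Hermitian codes of fixed rate, but it does not reach half the order bound in general. Beelen and Montanucci [9] remove the genus penalty, in fixed characteristic, at the price of a further factor of about $g$ in the cost.

*Few errors.* Li [10] decodes Hermitian and related codes in expected time $\tilde O((\mathrm{wt}(e)+1)n)$, with a genus penalty. This is quadratic for a constant fraction of errors.

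To my knowledge, $(\omega+2)/3$ is the best previous exponent for correcting any constant fraction of errors in Hermitian codes of fixed rate.

### 1.3 New results

We keep the full radius of [1, 2, 3] and improve the running time.

**Theorem 1.** Every code $C_\Gamma$ can be decoded deterministically in $\tilde O(a^{\omega-1}(n+g))$ operations.

For an integer $r\ge2$ and $0<\theta\le1$, put

$$\kappa=\frac{r(r+1)}2,\qquad \chi=\frac{r(r+1)(4r-1)}6,\qquad 
\sigma_r(\theta)=\begin{cases}\dfrac{2^\theta+1}{2^\theta-1}&r=2,\\[2mm] \kappa^\theta\chi^{1-\theta}/\theta&r\ge3.\end{cases}$$

**Theorem 2.** Fix $r$ and $\theta$ with $\sigma_r(\theta)\le r^\omega$. Let $\bar R=R$ be the coordinate ring of a curve $A(y)=B(x)$, where $a=\deg A\ge2$ and $b=\deg B\ge2$ are coprime. Let the $\varphi_s$ be the monomials $x^iy^l$ with $l<a$. Suppose that:

- $A=A_0\circ A_1\circ\dots\circ A_k$ with monic $A_j\in\mathbb F[y]$, where $\deg A_0\le r$ and $\deg A_j=r$ for $j\ge1$;
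- the evaluation points form $n/a$ fibres of $x$, each with $a$ distinct rational points.

Then every code $C_\Gamma$ can be decoded deterministically in

$$\tilde O\Big(a^{\log_r\kappa-1}\,n+a^\omega b\,\big(1+\tfrac n{ab}\big)^\theta\Big)$$

operations.

**Corollary 3.** Hermitian codes of length $n=q^3$ over $\mathbb F_{q^2}$ can be decoded deterministically in:

1. $O(n^{1.313})$ operations in characteristic 2;
2. $O(n^{c_p})$ operations, for some $c_p<4/3$, in each fixed characteristic $p$;
3. $O(n^{4/3+\varepsilon})$ operations in each fixed characteristic, for any $\varepsilon>0$, without fast matrix multiplication.

In fixed characteristic, Theorem 2 gives an exponent below $(\omega+2)/3$ for every value of $\omega$.

For one-point Hermitian codes the order bound is the true minimum distance [11].

**Sources of ideas.** The voting step is that of [1]. We organize it by divide and conquer, as is done for approximant bases [13]. Theorem 2 uses lattice reduction along a tower of fields, with a symplectic form that saves about half of the recursive calls. I take this idea from the work of Kirchner, Espitau and Fouque on cyclotomic lattices [14], whose analysis is heuristic; see also [15]. We add an exact correction at each level, which stops losses from accumulating, and a worst-case bound on the sizes of the recursive calls.

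Besides quasi-linear polynomial arithmetic, we use one algorithmic result.

**Fact P** ([16]; for weights, [6, §III]). Given an $O(N)\times N$ matrix over $\mathbb F[x]$ of rank $N$ and degree at most $E\ge1$, a weak Popov basis of its row module can be computed deterministically in $\tilde O(N^\omega E)$ operations. This is a basis whose leading terms lie in distinct columns. Its row degrees sum to the degree of its determinant. The same cost holds for weighted leading terms, where $x$ has weight $a$, the columns have integer weights differing by $O(aE)$, and ties are broken by a fixed order of the columns.

## 2. Fast majority voting

### 2.1 Frames and votes

Put

$$I(v)=\{(Q,W)\in R\times\bar R:\mathrm{ev}(W)=\mathrm{ev}(Q)*v\},\qquad \delta_s(Q,W)=\max(\delta(Q)+s,\delta(W)).$$

The shear $T_\mu(Q,W)=(Q,W-\mu Q)$ maps $I(v)$ onto $I(v-\mathrm{ev}\,\mu)$.

An *$s$-frame* of an $\mathbb F[x]$-module $I\subset K^2$ consists of rows $\mathbf f_\alpha,\mathbf g_\beta\in K^2$, for all $\alpha,\beta\in\mathbb Z$, and two sets $\mathcal A,\mathcal B\subset\mathbb Z$, such that:

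1. $\mathbf f_{\alpha+a}=x\mathbf f_\alpha$ and $\mathbf g_{\beta+a}=x\mathbf g_\beta$;
2. $\mathbf f_\alpha=(Q,W)$ has $\delta(Q)=\alpha$ and $\delta(W)\le\alpha+s$;
3. $\mathbf g_\beta=(Q,W)$ has $\delta(W)=\beta>\delta(Q)+s$;
4. $\mathcal A$ and $\mathcal B$ meet each class modulo $a$ in a half-line $\{c,c+a,\dots\}$;
5. the $\mathbf f_\alpha$ with $\alpha\in\mathcal A$ and the $\mathbf g_\beta$ with $\beta\in\mathcal B$ span $I$ over $\mathbb F$.

A frame is stored as $2a$ rows and $2a$ integers. The *weight* of a row is its $\delta_s$.

Expand a nonzero $(Q,W)\in I$ as in (5), and let $\rho$ be the largest weight that occurs. If $\mathbf f_{\rho-s}$ occurs, then $\delta(Q)+s=\rho\ge\delta(W)$. Otherwise $\delta(W)=\rho>\delta(Q)+s$. Hence, with $(Q,W)$ ranging over $I\setminus\{0\}$,

$$\mathcal A=\{\delta(Q):\delta(W)\le\delta(Q)+s\},\qquad \mathcal B=\{\delta(W):\delta(W)>\delta(Q)+s\}.\tag{2.1}$$

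The *voters* are the $\alpha\in\mathcal A$ with $\alpha+s\notin\mathcal B$.

**Step$(s,w)$.** Apply $T_{w\varphi_s}$ to all rows; if $w=0$, this does nothing. Conditions (2) and (3) are preserved. Define $\lambda_\alpha\in\mathbb F$ by requiring that the second coordinate of $\mathbf f_\alpha-\lambda_\alpha\mathbf g_{\alpha+s}$ have degree less than $\alpha+s$. It depends only on $\alpha\bmod a$. Let $\mathcal V$ be the set of voters with $\lambda_\alpha\ne0$. Put

$$\mathbf f'_\alpha=\mathbf f_\alpha-\lambda_\alpha\mathbf g_{\alpha+s},\qquad 
\mathbf g'_{\alpha+s}=\begin{cases}\mathbf f_\alpha&\alpha\in\mathcal V+a\mathbb Z,\\ \mathbf g_{\alpha+s}&\text{otherwise,}\end{cases}$$

and $\mathcal A'=\mathcal A\setminus\mathcal V$, $\mathcal B'=\mathcal B\cup(\mathcal V+s)$.

**Lemma 4.** The result is an $(s-1)$-frame of $T_{w\varphi_s}I$.

*Proof.* Conditions (1)–(3) follow from the formulas. The voters in a class form an initial segment of the half-line of $\mathcal A$. Their translates by $s$ immediately precede a half-line of $\mathcal B$. This gives (4).

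For (5), consider each pair $\mathbf f_\alpha,\mathbf g_{\alpha+s}$ with $\lambda_\alpha\neq0$; the other pairs do not change. If both rows belong to the spanning set, the new pair spans the same plane. If only $\mathbf f_\alpha$ belongs to it, then $\alpha\in\mathcal V$, and this row is renamed $\mathbf g'_{\alpha+s}$. If only $\mathbf g_{\alpha+s}$ belongs to it, then the class of $\alpha$ has no voter, and the row is unchanged. ∎

Choose $\psi_\alpha\in R$ and $\eta_\beta\in J$ of each possible degree, compatibly with multiplication by $x$. Extend these families to all integer indices by dividing by $x$. If $\mathrm{ev}(h)=v$ and $s\ge\delta(h)$, then

$$\mathbf f_\alpha=(\psi_\alpha,\psi_\alpha h),\quad \mathbf g_\beta=(0,\eta_\beta),\quad\mathcal A=S,\quad\mathcal B=\delta(J)\tag{2.2}$$

is an $s$-frame of $I(v)$. Steps with $w=0$ give frames for all smaller $s$. By (2.1), the sets $\mathcal A,\mathcal B$ depend only on $v$ and $s$. So every frame of $I(v)$ satisfies

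$$\#(S\setminus\mathcal A)=\#(\mathcal B\setminus\delta(J)).\tag{2.3}$$

For $s\in\Gamma$, a voter $\alpha$ with $\mathbf f_\alpha=(Q,W)$ votes for the unique $w\in\mathbb F$ with $\delta(W-w\varphi_sQ)<\alpha+s$.

**Lemma 5.** Let $v=\mathrm{ev}(\mu)+e$, where $\mu\in\bar R$, $\delta(\mu-w\varphi_s)<s$ and $2\,\mathrm{wt}(e)<\nu(s)$. In any $s$-frame of $I(v)$, a strict majority of the voters vote for $w$.

*Proof.* Let $c$ be the number in (2.3). An $\alpha$ counted by $\nu(s)$ is a voter unless $\alpha\in S\setminus\mathcal A$ or $\alpha+s\in\mathcal B\setminus\delta(J)$. So there are at least $\nu(s)-2c$ voters.

In Step$(s,w)$, the set $\mathcal V$ consists of the voters who do not vote for $w$. If $Q\in R$ and $\mathrm{ev}(Q)*e=0$, then $(Q,Q(\mu-w\varphi_s))$ lies in the new module. So $\delta(Q)\in\mathcal A'$ by (2.1), provided $Q\neq0$. These $Q$ form a subspace of codimension $\mathrm{wt}(e)$ in $R$. Hence $c+\#\mathcal V\le\mathrm{wt}(e)$, and $2\,\#\mathcal V<\nu(s)-2c$. ∎

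We can therefore decode by running Step$(s,w)$ for decreasing $s$. We take $w$ to be the majority vote if $s\in\Gamma$, and $0$ otherwise.

### 2.2 Truncated arithmetic

Let $t$ be a uniformizer at $P_\infty$. Every element of $K$ has a unique expansion in the terms $x^it^j$, with $i\in\mathbb Z$ and $0\le j<a$. There is one such term of each degree. A frame is known *to precision $L$* if each row, of weight $\rho$ say, is known up to an error with $\delta_s\le\rho-L$.

We precompute, to the precision needed, the expansions of $a$ consecutive members of each family $\varphi,\psi,\eta$. We also precompute the Eisenstein polynomial of $t$ over $\mathbb F[[1/x]]$ and the unit $xt^a\in\mathbb F[[t]]$.

Two expansions can be multiplied to $L$ terms in $\tilde O(L)$ operations. First scale them by powers of $x$. If $L\ge a$, multiply polynomials in $t$ over $\mathbb F[1/x]/(x^{-O(L/a)})$ and reduce by the Eisenstein polynomial. If $L<a$, only $O(1)$ exponents of $x$ occur. Then $O(1)$ multiplications by $(xt^a)^{\pm1}$ convert to ordinary series in $t$ and back.

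Consider matrices over $\mathbb F[x^{\pm1}]$ whose rows and columns carry integer weights. We require that each class modulo $a$ occur at most twice among the rows and at most twice among the columns. Such a matrix has *width $L$* if $x^i$ occurs in a row of weight $\rho$ and a column of weight $\rho'$ only when $-L\le\rho-\rho'-ai\le L$. Widths add under products with matching inner weights. A frame truncated to precision $L$ is a matrix of width $L$, with columns $(t^j,0)$ and $(0,t^j)$ weighted by $\delta_s$.

**Lemma 6.** Two matrices of width $O(L)$, where $L\ge1$, can be multiplied in $\tilde O(a^{\omega-1}L)$ operations.

*Proof.* Scale rows and columns by powers of $x$ so that all weights lie in $[0,a)$. If $L\ge a$, the matrices have size at most $2a$ and exponents $O(L/a)$, which gives the bound.

If $L<a$, the exponents are bounded, and an entry vanishes unless its two weights are within cyclic distance $O(L)$ modulo $a$. Cut $[0,a)$ into intervals of length $L$. The product requires $O(a/L)$ products of blocks of size $O(L)$. These cost $O(aL^{\omega-1})\le O(a^{\omega-1}L)$. ∎

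**Proposition 7.** Given an $s$-frame to precision $L$, a power of two, the values $w$ chosen in steps $s,s-1,\dots,s-L+1$ can be computed in $\tilde O(a^{\omega-1}L)$ operations.

*Proof.* Let $\mu_1$ be the sum of the terms $w\varphi_{s'}$ chosen in these steps. Shears commute with row operations. So the final rows are $Z\cdot T_{\mu_1}(\text{initial rows})$, where $Z$ is the product of the row operations. Each step has width 1, so $Z$ has width $L$. We compute the values $w$, the matrix $Z$ and the final sets $\mathcal A,\mathcal B$ recursively.

One step needs only leading coefficients and the number of voters in each class. It costs $\tilde O(a)$.

To perform $2L$ steps at precision $2L$, first perform $L$ steps at precision $L$. This gives $Z_1$ and the coefficients of $\mu_1$. Expand $\mu_1$ modulo terms of degree at most $s-2L$, by applying Lemma 6 to the stored expansions. Since $\delta(\mu_1)\le s$, we can apply $T_{\mu_1}$ to the initial rows at precision $2L$, using $2a$ truncated products.

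Now multiply by $Z_1$. A new row of weight $\rho$ involves only old rows of weight at most $\rho+L$. So its error satisfies $\delta_{s-L}\le\delta_s\le\rho-L$. We thus know the $(s-L)$-frame to precision $L$.

A second recursive call gives $Z_2$, and $Z=Z_2Z_1$. The cost satisfies $C(2L)\le2C(L)+\tilde O(a^{\omega-1}L)$. ∎

### 2.3 Proof of Theorem 1

Let $s_0=\min\delta(\bar R)$. One of the first $n+1$ elements of $s_0+S$ lies in $\delta(J)$, and it is at most $s_0+n+g$. Also $\delta(J)+S\subset\delta(J)$, and $S$ contains all integers from $2g$ on. Hence $\Sigma\subset[s_0,s_0+n+3g)$.

We first find $h\in\langle\varphi_s:s\in\Sigma\rangle$ with $\mathrm{ev}(h)=v$, by the standard displacement method. Let $V$ be the invertible matrix with columns $\mathrm{ev}(\varphi_s)$, $s\in\Sigma$, ordered in at most $a$ runs $s,s+a,\dots$. Let $D=\mathrm{diag}(\mathrm{ev}\,x)$, and let $Z$ be the nilpotent upper shift matrix.

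The matrix $V-DVZ$ has at most $a$ nonzero columns. For square matrices, $\mathrm{rank}(I-XY)=\mathrm{rank}(I-YX)$. Taking $X=D$ and $Y=VZV^{-1}$ shows that

$$V^{-1}-ZV^{-1}D=\sum_{j=1}^a\mathbf p_j\mathbf q_j^{\mathsf T}$$

for some vectors, which we precompute. Then

$$V^{-1}v=\sum_{j=1}^a\sum_{l<n}(\mathbf q_j^{\mathsf T}D^lv)\,Z^l\mathbf p_j.$$

For each $j$, the scalars are the first $n$ Taylor coefficients of $\sum_i\mathbf q_{j,i}v_i/(1-D_{ii}T)$, and the sum over $l$ is a Toeplitz product. So $h$ costs $\tilde O(an)$.

Let $L$ be the least power of two with $L\ge n+3g$. Expand $h$ by Lemma 6, and form the frame (2.2) for $s=\max\Sigma$ to precision $L$. Apply Proposition 7. By Lemmas 4 and 5, every vote returns the correct coefficient of $\mu$. ∎

## 3. Rational approximation on the curve

From now on we assume the hypotheses of Theorem 2. Implied constants may depend on $r$ and $\theta$, but not on the level of the tower.

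### 3.1 Arithmetic in the tower

Put $y_k=y$ and $y_{j-1}=A_j(y_j)$. Let $R_j=\mathbb F[x,y_j]$, with fraction field $K_j$, and let $a_j=r^j\deg A_0$. Write

$$|f|=\delta(f)/a.$$

This is a degree, so $|fg|=|f|+|g|$. The degree of a vector or matrix is the largest degree of an entry. Nonzero elements of $R_j$ have nonnegative degree.

We have $|x|=1$ and $|y_j|=b/a_j$. The monomials $x^iy_j^l$, with $i\in\mathbb Z$ and $0\le l<a_j$, take each degree in $a_j^{-1}\mathbb Z$ exactly once. Every $z\in K_j$ has an expansion in these monomials. Keeping the terms with $i\ge0$ gives $\lfloor z\rfloor\in R_j$ with $|z-\lfloor z\rfloor|<b$.

Let $H\ge b$. Elements of $R_j$ of degree $O(H)$ can be multiplied in $\tilde O(a_jH)$ operations. To do so, multiply bivariate polynomials, divide by $(A_0\circ\dots\circ A_j)(y_j)$, and replace that polynomial by $B(x)$.

Their quotients can be expanded down to degree $-O(H)$ at the same cost, by Newton iteration. A scalar multiple of a monomial gives an initial inverse whose relative error has degree at most $-1/a_j$, so $O(\log(a_jH))$ iterations suffice. This covers rounding and exact division. Elements of $K_j$ are stored as unreduced fractions.

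For a submodule $\Lambda\subset R_j^2$ of rank 2, put $\mathrm{vol}\,\Lambda=a_j^{-1}\dim(R_j^2/\Lambda)$. For a nonsingular $2\times 2$ matrix $Y$ over $R_j$,

$$\mathrm{vol}(\Lambda Y)=\mathrm{vol}\,\Lambda+|\det Y|.$$

Indeed, the determinant of $Y$ as an $\mathbb F[x]$-linear map is the norm of $\det Y$, a polynomial of degree $a_j|\det Y|$.

**Lemma 8.** Given $O(1)$ generators of $\Lambda$ of degree $O(E)$, where $E\ge b$, we can find $K_j$-independent $\mathbf w_1,\mathbf w_2\in\Lambda$ with

$$|\mathbf w_1|\le|\mathbf w_2|,\qquad|\mathbf w_1|+|\mathbf w_2|\le\mathrm{vol}\,\Lambda+2b,$$

in $\tilde O(a_j^\omega E)$ operations.

*Proof.* Multiply the generators by $y_j^l$ for $l<a_j$ and apply Fact P. We get an $\mathbb F[x]$-basis whose $x$-degrees $e_1\le\dots\le e_{2a_j}$ sum to $a_j\mathrm{vol}\,\Lambda$. So $e_1+e_{a_j+1}\le\mathrm{vol}\,\Lambda$.

One of the first $a_j+1$ basis vectors is $K_j$-independent of the first. We find it by computing at most $a_j$ determinants of size 2. Finally, the degree of a vector exceeds its $x$-degree by less than $b$. Swap the two vectors if necessary. ∎

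### 3.2 The approximation problem

An *instance at level $j$* consists of an integer $G\ge0$ and an element $z\in K_j$ with $|z|<b$. Put

$$M=\begin{pmatrix}x^G&0\\x^Gz&1\end{pmatrix},\qquad N(P,Q)=|(P,Q)M|=\max(|P+Qz|+G,\ |Q|).$$

Changing $z$ by an element of degree at most $-G$ does not change $N$. So we always truncate $z$ to have $x^{G+b}z\in R_j$.

An *$E$-solution* is a nonsingular $2\times2$ matrix $U$ over $R_j$ such that

$$|\det U|\le E,\qquad N(\text{first row of }U)\le G/2+E.$$

We use two observations about such a matrix. Write $\Delta=\det U$.

**(O1)** A column swap and a column operation with a coefficient of degree at most 0 preserve the degrees of all vectors. They bring $UM$ to lower triangular form. Hence, for some $\zeta\in K_j$,

$$|(w',w'')UM|=\max(|w'+w''\zeta|+d_1,\ |w''|+d_2),$$

where $d_1=N(\text{first row})$ and $d_1+d_2=G+|\Delta|$. After subtracting $\lfloor\zeta\rfloor$ times the first row of $U$ from the second, we may assume $|\zeta|<b$.

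**(O2)** Let $\Lambda=R_j^2\,\mathrm{adj}(U)$. Then $\mathrm{vol}\,\Lambda=|\Delta|$, and $\mathbf w\mapsto\mathbf wU/\Delta$ is a bijection $\Lambda\to R_j^2$. Since $\Lambda\supset\Delta R_j^2$, it has four generators of degree at most $E+b$. They are $(\Delta,0)$, $(0,\Delta)$, and the rows of $\mathrm{adj}(U)$ with each entry $f$ replaced by $f-\lfloor f/\Delta\rfloor\Delta$.

The next lemma is the exact correction. Its matrix cost depends on $E$ and not on $G$.

**Lemma 9.** Let $E\ge b$ be an integer and let $H\ge\max(G,E)$. From an $E$-solution of degree $O(H)$ we can compute a $2b$-solution of degree $O(H)$, in $\tilde O(a_j^\omega E+a_jH)$ operations.

*Proof.* Apply (O1) and then (O2). We have $d_1-d_2=2d_1-G-|\Delta|\le2E$. Put

$$c=\min(\lceil d_2-d_1\rceil,4E),\qquad N'(w',w'')=\max(|w'+w''\zeta|,\ |w''|+c).$$

Since $c\ge-2E$, we can truncate $\zeta$ to $\tilde\zeta\in x^{-3E}R_j$ without changing $N'$. Apply Lemma 8 to $\Lambda Y$, where

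$$Y=x^{3E}\begin{pmatrix}1&0\\\tilde\zeta&x^c\end{pmatrix}.$$

After dividing by $Y$, we obtain independent $\mathbf w_1,\mathbf w_2\in\Lambda$ of degree $O(E)$ with

$$N'(\mathbf w_1)\le N'(\mathbf w_2),\qquad N'(\mathbf w_1)+N'(\mathbf w_2)\le|\Delta|+c+2b.$$

The sum on the left is at least $|\det(\mathbf w_1,\mathbf w_2)|+c$. So the matrix with rows $\mathbf w_iU/\Delta$, which has entries in $R_j$, has determinant of degree at most $2b$.

We claim that $|\mathbf w_1UM|\le d_1+N'(\mathbf w_1)$. This is clear if $c\ge d_2-d_1$. Otherwise $c=4E$ and $N'(\mathbf w_1)\le7E/2<c$. Then the second coordinate of $\mathbf w_1$ is zero, and the claim again holds. Therefore

$$N(\mathbf w_1U/\Delta)\le d_1+\frac{|\Delta|+d_2-d_1+1}2+b-|\Delta|=\frac{G+1}2+b\le\frac G2+2b.\qquad∎$$

## 4. Recursion along the tower

**Proposition 10.** Let $j\ge1$ and $G\ge2b$, and put $\mathcal N=\log_2(G/b)$. A $2b$-solution of degree $O(G)$ at level $j$ can be computed with $\tilde O(a_j^\omega b+a_jG)$ operations and $O(\mathcal N)$ calls for $2b$-solutions at level $j-1$. The parameters $G_1,G_2,\dots$ of these calls satisfy

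$$\sum_iG_i\le\kappa G+O(b\mathcal N),\qquad \sum_iG_i^\theta\le\sigma_r(\theta)G^\theta+O(b^\theta\mathcal N).\tag{4.1}$$

Here the calls are assumed to return matrices of degree $O(G_i+b)$. The constant in the degree of the output does not depend on the constant in this assumption.

*Proof.*

**(a) The symplectic structure.** The ring $R_j$ is free over $R_{j-1}$, with basis $1,y_j,\dots,y_j^{r-1}$. Let $\lambda:K_j\to K_{j-1}$ take the coefficient of $y_j^{r-1}$. Division by $A_j$ shows that the matrix $(\lambda(y_j^{i+l}))_{0\le i,l<r}$ has entries in $\mathbb F$. It has ones on the antidiagonal and zeros above it. So the dual basis $y^*_0,\dots,y^*_{r-1}$ is an $\mathbb F$-basis of $\langle1,\dots,y_j^{r-1}\rangle$.

Write $i'=2r+1-i$. As a basis of $R_j^2$ over $R_{j-1}$, take

$$\mathbf e_i=(y_j^{i-1},0),\qquad\mathbf e_{i'}=(0,y^*_{i-1})\qquad(1\le i\le r).$$

The degree of a vector and the largest degree of its coordinates in this basis differ by at most $b$.

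The alternating form $\lambda(\det(\cdot,\cdot))$ has an antidiagonal Gram matrix $\Omega$, with $\Omega_{ii'}=1$ for $i\le r$. Call $Y$ a *similitude* if $Y\Omega Y^{\mathsf T}$ is a nonzero scalar multiple of $\Omega$; that scalar is its *multiplier*. Since $\det M=x^G\in K_{j-1}$, the matrix $\mathbf M$ of $M$ in our basis is a similitude with multiplier $x^G$. It is lower triangular, with diagonal $(x^G,\dots,x^G,1,\dots,1)$, and $|\mathbf M^{-1}|=O(b)$.

We maintain a similitude $X$ over $R_{j-1}$, initially the identity. Let $\rho$ be the degree of the multiplier of $X\mathbf M$.

**(b) Triangular form and size reduction.** Let $\mathcal O=\{f\in K_{j-1}:|f|\le0\}$. We compute the Iwasawa decomposition

$$X\mathbf M=TC,\qquad T\text{ lower triangular},\quad C\in\mathrm{Sp}_{2r}(\mathcal O).$$

To do so, move an entry of largest degree in the first row to the first column, by a symplectic signed permutation. Clear the rest of that row by elementary symplectic column operations over $\mathcal O$. The similitude relations then force the last column to vanish above its last entry. Continue with the middle block.

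Put $d_i=|T_{ii}|$. Then $d_i+d_{i'}=\rho$. The $d_i$ depend only on $X$, because $d_1+\dots+d_i$ is the largest degree of an $i\times i$ minor of the first $i$ rows of $X\mathbf M$.

Write $T=V\,\mathrm{diag}(T_{ii})$, so that $V$ is symplectic and lower unitriangular. Treat the positions $(i,l)$ with $l<i\le l'$ in order of increasing $i-l$. At each one, apply to $X$ the elementary symplectic row operation that subtracts $\lfloor V_{il}\rfloor$ times row $l$ from row $i$. Apart from $V_{il}$, this changes only the mirror entry $V_{l'i'}$ and entries farther from the diagonal.

Afterwards all treated entries have degree less than $b$. By $V\Omega V^{\mathsf T}=\Omega$, the other entries are fixed integer polynomials in these. So $|V|=O(b)$, and

$$|\text{row }i\text{ of }X\mathbf M|\le\max_{l\le i}d_l+O(b).\tag{4.2}$$

This normalization takes $O(1)$ field operations and roundings in $K_{j-1}$, and does not change the $d_i$. We perform it initially and after every step.

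**(c) A reduction step.** Choose $i\le r$ maximizing $\gamma=d_i-d_{i+1}$. Stop if $\gamma\le2cb$, where $c\ge1$ is the constant in (4.3) below. Otherwise make a call at level $j-1$ on the instance $(\lfloor\gamma\rfloor,V_{i+1,i})$. Let $U$ be the answer and $\Delta=\det U$.

Multiply $X$ on the left by the following similitude over $R_{j-1}$, which has multiplier $\Delta$.

- If $i=r$, use $\mathrm{diag}(I_{r-1},U,\Delta I_{r-1})$.
- If $i<r$, use $\mathrm{diag}(U',\Delta\,\Pi(U')^{-\mathsf T}\Pi)$. Here $U'=\mathrm{diag}(I_{i-1},U,I_{r-i-1})$, and $\Pi$ is the $r\times r$ reversal matrix.

In the second case, one call reduces two blocks.

Multiplying $(P,Q)$ by the diagonal block of $T$ in positions $i,i+1$ gives a vector of degree

$$d_{i+1}+\max(|P+QV_{i+1,i}|+\gamma,\ |Q|).$$

The maximum is nonnegative for nonzero $(P,Q)\in R_{j-1}^2$. For the first row of $U$ it is at most $\gamma/2+3b$. So for some $\tau\in[0,\gamma/2+3b]$,

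$$d_i^{\rm new}=d_{i+1}+\tau,\qquad d_{i+1}^{\rm new}=d_i-\tau+|\Delta|,\qquad\rho^{\rm new}=\rho+|\Delta|.$$

The other $d_l$ with $l\le r$ are unchanged, and $0\le|\Delta|\le2b$.

**(d) A potential.** Put $\pi=(d_l-\rho/2)_{l\le r}\in\mathbb R^r$. We use the root system $C_r$. Its positive roots are the linear forms $\pi_l\pm\pi_m$ for $l<m$, and $2\pi_l$. Its simple roots are $\alpha_i=\pi_i-\pi_{i+1}$ for $i<r$, and $\alpha_r=2\pi_r$. Thus $\alpha_i(\pi)=d_i-d_{i+1}$ for all $i\le r$.

The reflection $s_i$ swaps $\pi_i$ and $\pi_{i+1}$ if $i<r$, and negates $\pi_r$ if $i=r$. It permutes the positive roots other than $\alpha_i$. Define

$$\ell(\pi)=\sum_{\alpha>0}\max(\alpha(\pi),0).$$

Initially $\pi=(G/2,\dots,G/2)$ and $\ell=\kappa G$.

By (c), $\pi^{\rm new}$ is within $O(b)$ of a point $\pi^*$ on the segment from $\pi$ to $s_i\pi$ with $\alpha_i(\pi^*)\le0$. The function $\ell-\max(\alpha_i,0)$ is convex and $s_i$-invariant. So $\ell(\pi^*)\le\ell(\pi)-\gamma$. Hence, for a constant $c$ depending only on $r$,

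$$\ell^{\rm new}\le\ell-\gamma+cb,\qquad\alpha_i(\pi^{\rm new})\le cb.\tag{4.3}$$

Every positive root is a sum of simple roots, and the total number of summands over all positive roots is $\chi$. Therefore

$$\gamma\le\ell\le\chi\gamma.$$

Since $\gamma>2cb$, each step multiplies $\ell$ by at most $1-1/(2\chi)$. So there are $O(\mathcal N)$ steps.

Each step increases $\rho$ and the sup norm of $\pi$ by $O(b)$. So $\rho=G+O(b\mathcal N)$ and $d_l=O(G)$ throughout. By (4.2), $|X|=O(G)$ after each normalization, with a constant independent of the degrees of the matrices $U$. Also $\gamma\le\kappa G$. Each step therefore costs $\tilde O(a_jG)$, apart from its call.

**(e) The sizes of the calls.** Summing (4.3) gives the first bound in (4.1). For the second we use $(f+f')^\theta\le f^\theta+f'^\theta$ for $f,f'\ge0$.

Suppose $r\ge3$. By concavity and $\ell\le\chi\gamma$,

$$\ell^\theta-(\ell-\gamma)^\theta\ge\theta\gamma\ell^{\theta-1}\ge\theta\chi^{\theta-1}\gamma^\theta.$$

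Also $(\ell^{\rm new})^\theta\le(\ell-\gamma)^\theta+(cb)^\theta$. Summing over the steps gives the bound.

Suppose $r=2$, and write $\sigma=\sigma_2(\theta)\ge3$. The positive roots are $\alpha_1$, $\alpha_2$, $\alpha_1+\alpha_2$ and $2\alpha_1+\alpha_2$. By (4.3) and the stopping rule, the steps alternate between $i=2$ and $i=1$, starting with $i=2$. Before each step, the other simple root is at most $cb$. So $\ell\le3\gamma+O(b)$ before a step with $i=2$, and $\ell\le4\gamma+O(b)$ before a step with $i=1$. We have

$$\gamma^\theta+(\sigma+1)\Big(\frac{\ell-\gamma}4\Big)^\theta\le\sigma\Big(\frac\ell3\Big)^\theta\qquad(\ell/3\le\gamma\le\ell),$$

$$\gamma^\theta+\sigma\Big(\frac{\ell-\gamma}3\Big)^\theta\le(\sigma+1)\Big(\frac\ell4\Big)^\theta\qquad(\ell/4\le\gamma\le\ell).$$

Indeed, both are equalities at the left endpoint, and both left sides are concave in $\gamma$. Their derivatives at that endpoint are positive multiples of $3-\sigma\le0$.

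Apply these inequalities with $\ell$ replaced by $\min(\ell,3\gamma)$ and $\min(\ell,4\gamma)$ respectively. This lowers $\ell$ by $O(b)$. They then telescope, with an error $O(b^\theta)$ per step. The initial term is $\sigma(3G/3)^\theta=\sigma G^\theta$. This proves (4.1).

**(f) The output.** At the end, $d_i\le d_{i+1}+2cb$ for $i\le r$. By the symmetry $d_i+d_{i'}=\rho$, this holds for all $i<2r$.

View the rows of $X$ as vectors $\xi_1,\dots,\xi_{2r}\in R_j^2$. Some $\xi_l$ with $l\le r+1$ is $K_j$-independent of $\xi_1$, because $[K_j:K_{j-1}]=r$. By (4.2),

$$N(\xi_1)\le\rho/2+O(b),$$

$$|\det(\xi_1,\xi_l)|+G\le N(\xi_1)+N(\xi_l)\le d_r+d_{r+1}+O(b)=\rho+O(b).$$

So $\xi_1,\xi_l$ form an $O(b\mathcal N)$-solution of degree $O(G)$. Lemma 9 turns it into a $2b$-solution. ∎

**Theorem 11.** At level $k$, a $2b$-solution of degree $O(G+b)$ can be computed deterministically in

$$\tilde O\big(a^{\log_r\kappa}G+a^\omega b(1+G/b)^\theta\big)$$

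operations.

*Proof.* Put $G^*=b(k+2)^{2/\theta}$. Consider a call at level $j$ with parameter $G'$. If $j=0$ or $G'\le G^*$, apply Lemma 9 to the identity matrix, which is a $(G'+b)$-solution. Otherwise apply Proposition 10. Since $a_0\le r$ and $k\le\log_2a$, the call costs $\tilde O(a_j^\omega b+a_jG')$ in either case, apart from its recursive calls.

For $G'>G^*$, the error terms in (4.1) are $O(1/(k+2))$ times the main terms. Over at most $k$ levels they contribute only a constant factor. So the parameters of the calls at depth $i$ satisfy

$$\sum G'=O(\kappa^iG),\qquad\sum(G')^\theta=O(r^{i\omega}G^\theta).$$

A call that recurses has $G'\ge b$ and makes logarithmically many calls. Hence there are $\tilde O(r^{i\omega}(1+G/b)^\theta)$ calls at depth $i$. Since $a_{k-i}=a/r^i$, their total cost is

$$\tilde O\big(a^\omega b(1+G/b)^\theta+a(\kappa/r)^iG\big).$$

Sum over $i\le k$, using $\kappa>r$ and $a(\kappa/r)^k=O(a^{\log_r\kappa})$. ∎

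## 5. Decoding on the tower

Theorem 11 alone decodes with a loss of $O(ab)$ in the radius. We remove that loss by voting on only $O(ab)$ coefficients.

### Proof of Theorem 2

Let $m(x)$ be the monic polynomial of degree $n'=n/a$ whose roots are the abscissas of the evaluation points. Then $J=mR$, since $mR\subset J$ and both have codimension $n$. So $\Sigma$ consists of the degrees of the monomials $x^iy^l$ with $i<n'$ and $l<a$.

Put $u=\max\Gamma$ and $G=\max(0,\lceil(n-u)/a\rceil)$. Since $u<n+ab$,

$$n'-G\le u/a<n'-G+b.\tag{5.1}$$

If $\alpha$ is counted by $\nu(u)$, then $\alpha+u-n$ is negative or a gap. So $\nu(u)\le aG+g$. As $g=(a-1)(b-1)/2$,

$$\mathrm{wt}(e)/a<G/2+b/4.\tag{5.2}$$

Interpolating first on each fibre and then in $x$ gives $h\in R$ with $\mathrm{ev}(h)=v$ and $x$-degree less than $n'$. This costs $\tilde O(n)$. Put $z=h/m$, so that $|z|<b$. Then

$$I(v)=\{(Q,W):W=Pm+Qh,\ (P,Q)\in R^2\}.$$

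For an instance $(G',z)$ we have $N(P,Q)=\max(|W|-n'+G',\ |Q|)$.

**Claim.** Suppose $|\mu|\le n'-G'+b$, and $(P,Q)\ne0$ has $N(P,Q)\le G'-G/2-2b$. Then $\mu=W/Q$.

Indeed, by (5.2),

$$|W-Q\mu|\le n'-G/2-b<(n-\mathrm{wt}(e))/a.$$

But $W-Q\mu$ vanishes at $n-\mathrm{wt}(e)$ or more of the points. A nonzero $f\in R$ vanishes at no more than $\dim R/fR=a|f|$ of them. So $W=Q\mu$. Finally, $Q=0$ would force $P=0$. This proves the Claim.

Compute a $2b$-solution $U$ for $(G,z)$ by Theorem 11, and normalize it as in (O1). If $d_1\le G/2-2b$, the Claim with $G'=G$ gives $\mu$ by one exact division.

Assume therefore that $d_1>G/2-2b$. Then $d_2\le G/2+4b$, so both rows of $U$ have $N\le G/2+O(b)$. Let $L$ be the least power of two with $L\ge8ab$.

**A $u$-frame to precision $L$.** Let $\Delta$ and $\Lambda$ be as in (O2). Put

$$D=x^{\lfloor G/2\rfloor}\begin{pmatrix}1&0\\0&x^{n'-G}\end{pmatrix},\qquad Y=\Delta^{-1}U\begin{pmatrix}0&m\\1&h\end{pmatrix}D^{-1}.$$

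Then $I(v)=\Lambda YD$. The bound on the rows of $U$ gives $|Y|=O(b)$. Also

$$|\det Y|=G-2\lfloor G/2\rfloor-|\Delta|\ge-2b.$$

Hence $|Y^{-1}|=O(b)$. By (5.1), every nonzero $\mathbf w\in K^2$ satisfies

$$0\le\delta_u(\mathbf wD)/a-|\mathbf w|-(\lfloor G/2\rfloor+n'-G)<b.$$

Let $\tilde Y$ be the expansion of $Y$ with all terms below $x^{-Cb}$ discarded. For a large enough constant $C$, the preceding bounds give

$$\delta_u(\mathbf w\tilde YD-\mathbf wYD)\le\delta_u(\mathbf wYD)-L\qquad(\mathbf w\neq0).\tag{5.3}$$

The module $x^{Cb}\Lambda\tilde Y\subset R^2$ has four generators of degree $O(b)$ over $R$. It therefore has $4a$ generators of degree $O(b)$ over $\mathbb F[x]$. Apply Fact P with the column weights induced by $\mathbf w\mapsto\delta_u(\mathbf wD)$, breaking ties in favour of the first coordinate. This gives a $u$-frame of $\Lambda\tilde YD$, at cost $\tilde O(a^\omega b)$.

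By (5.3), the linear map $\mathbf w\tilde YD\mapsto\mathbf wYD$ takes this frame to a $u$-frame of $I(v)$, with the same sets $\mathcal A,\mathcal B$. The two frames agree to precision $L$. Truncate the computed rows and convert them to the expansions of §2.2, using Lemma 6 and the stored expansions of the monomials. This costs $\tilde O(a^{\omega-1}L)=\tilde O(a^\omega b)$.

**Voting and finishing.** Proposition 7 and Lemmas 4 and 5 give the part $\mu_1$ of $\mu$ consisting of the terms with $\delta>u-L$. The cost is again $\tilde O(a^\omega b)$. By (5.1),

$$|\mu-\mu_1|\le n'-G-7b.$$

Replace $h$ by $h-\mu_1$ and $\mu$ by $\mu-\mu_1$. The error vector does not change. Compute a $2b$-solution for the new $z$ and $G'=G+8b$. Its first row satisfies

$$N\le G'/2+2b=G'-G/2-2b.$$

The Claim now gives the rest of the message by one exact division.

We have made at most two calls to Theorem 11, with parameters at most $n/a+8b$. All other work costs $\tilde O(n+a^\omega b)$. Since $1<\log_r\kappa<2$, the stated bound follows. ∎

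### Proof of Corollary 3

The Hermitian curve is $y^q+y=x^{q+1}$. So $a=q$, $b=q+1$ and $n=q^3$, and all $q^2$ fibres are complete.

Let $r$ be any fixed power of $p$. The roots of $y^q+y$ form an $\mathbb F_p$-subspace of $\mathbb F_{q^2}$. Choose a chain of subspaces in it, starting at $0$, with all indices equal to $r$ except for a last one of at most $r$. The polynomials vanishing on these subspaces are additive, and each is a polynomial in the previous one. This gives the decomposition required by Theorem 2. The cost is therefore

$$\tilde O\big(q^{2+\log_r\kappa}+q^{\omega+1+\theta}\big).$$

The first exponent is less than 4. Since $\sigma_r(1)=\kappa<r^\omega$, some $\theta<1$ is always allowed. So both exponents can be taken less than $\omega+2$.

For (1), take $r=2$, $\omega=2.372$ and

$$\theta=\log_2\frac{2^\omega+1}{2^\omega-1}<0.565.$$

The exponents are less than $3.585$ and $3.937$, and $3.937/3<1.313$.

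For $r\ge3$, the definitions of $\kappa$ and $\chi$ give

$$\sigma_r(\theta)\le\Big(1+\frac1r\Big)\frac{2}{3\theta}\Big(\frac34\Big)^\theta r^{3-\theta}.$$

For (2), take $r\ge16$ and $\omega=2.372$. At $\theta=0.628$ the right side is less than $0.95\,r^\omega$. By continuity, some $\theta<0.628$ is allowed, and then $\omega+1+\theta<4$.

For (3), take $\omega=3$, $\theta=\min(\varepsilon,1)$, and $r$ a sufficiently large power of $p$. ∎
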